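\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\diffh}[1]{\widehat{\rm Diff}({\mathbb C}^{#1},0)}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ad}{\mathop{\rm ad}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Finite dimensional actions of solvable groups]{Finite dimensional actions of solvable groups by formal diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine the finitely generated virtually solvable groups all of whose actions by formal diffeomorphisms are finite dimensional. They are exactly those for which local intersection multiplicities are uniformly bounded in every action. The only obstruction is an action of a finite index subgroup, in dimension $2$, whose image contains an explicit kind of copy of $\Z\wr\Z$.

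This brings Rib\'on's theorem on virtually polycyclic groups to its exact range among finitely generated solvable groups. We also give the sharp bound for the dimension in terms of the Hirsch length.

\section{Introduction}
Let $\hat{\mathcal O}_n=\C[[z_1,\ldots,z_n]]$ and let $\diffh{n}$ be the group of formal diffeomorphisms fixing the origin. The intersection multiplicity of two ideals is $(I,J)=\dim_{\C}\hat{\mathcal O}_n/(I+J)$. A subgroup $G$ of $\diffh{n}$ has the \emph{uniform intersection property} (UI) if the set
\[ \{(\phi^*I,J):\phi\in G\} \]
is finite for all ideals $I,J$. We ask which algebraic properties of a group force (UI).

Bounds of this kind go back to Arnold \cite{Arnold} for cyclic groups. Seigal and Yakovenko \cite{SY} proved (UI) for finitely generated abelian groups, and Binyamini \cite{Bin} for Lie groups with finitely many components. Rib\'on related these results to the dimension of the Zariski-closure (Definition \ref{def:dim}) and extended them.

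\begin{teo}[{\cite[Theorems 1.5 and 1.6]{Rib}}]
\label{teo:rib}
Finite dimensional subgroups of $\diffh{n}$ satisfy (UI). A subgroup is finite dimensional if it is virtually polycyclic, or if it is virtually nilpotent and generated by finitely many cyclic and one-parameter subgroups.
\end{teo}

Later he settled the problem for planar actions. A group is \emph{finitely determined} if its elements are determined by their $k$-jets for some $k$.

\begin{teo}[{\cite[Main Theorem, Lemmas 3.1 and 3.2]{Rib2}}]
\label{teo:rib2}
For $n\ge2$, (UI) implies finite determination. The converse holds for $n=2$ and fails for $n\geq3$.
\end{teo}

Our first result contains both cases of Theorem \ref{teo:rib}. We write $h(G)$ for the Hirsch length (Definition \ref{def:h}) and $\Z\wr\Z$ for the wreath product $\Z[t,t^{-1}]\rtimes\langle t\rangle$. A \emph{section} of a group is a quotient of a subgroup.

\begin{teo}
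\label{teo:wr}
Let $G$ be a virtually solvable subgroup of $\diffh{n}$ generated by finitely many cyclic and one-parameter subgroups. If $\Z\wr\Z$ is not a section of $G$, then $G$ is finite dimensional and satisfies (UI). If moreover $G$ is finitely generated, then $h(G)<\infty$.
\end{teo}

This comes from a necessary and sufficient condition. By a \emph{formal image} of a group $\Gamma$ we mean the image of a homomorphism $\Gamma\to\diffh{n}$, for any $n$. Consider the solvable subgroup $\B$ of $\diffh{2}$ consisting of the maps
\[ (x,y)\mapsto(\lambda x,\ a(x)y+b(x)),\qquad \lambda\in\C^*,\ a\in\C[[x]]^*,\ b\in x\C[[x]]. \]

\begin{teo}[Main theorem]
\label{teo:main}
Let $\Gamma$ be a finitely generated group. The following properties are equivalent:
\begin{enumerate}
\item Every virtually solvable formal image of $\Gamma$ has finite Hirsch length.
\item Every virtually solvable formal image of $\Gamma$ is finite dimensional.
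\item Every virtually solvable formal image of $\Gamma$ satisfies (UI).
\item For every finite index subgroup $\Delta$ of $\Gamma$, the image of every homomorphism $\Delta\to\B$ satisfies (UI).
\item For every finite index subgroup $\Delta$ of $\Gamma$, the metabelian nilpotent quotients of the derived group $\Delta'$ have bounded Hirsch length.
\end{enumerate}
\end{teo}

If $\Gamma$ is virtually solvable, then (1)--(3) concern all its formal images. So (5) describes exactly the finitely generated virtually solvable groups that can replace the polycyclic ones in Theorem \ref{teo:rib}. Part of the statement needs no solvability assumption. Below, ``free subgroup'' always means non-abelian free subgroup.

\begin{cor}
\label{cor:main}
Let $G$ be a finitely generated subgroup of $\diffh{n}$. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $G$ is virtually solvable and $h(G)<\infty$.
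\item[(b)] Every formal image of every finitely generated subgroup of $G$ satisfies (UI).
\item[(c)] $G$ has no free subgroup, and every group of formal diffeomorphisms isomorphic to $G$ satisfies (UI).
\end{enumerate}
Moreover, let $\Gamma$ be a finitely generated group without free subgroups, for instance an amenable one. Then all formal images of $\Gamma$ satisfy (UI) if and only if all of them are finite dimensional.
\end{cor}

The next theorem does not require finite generation. It extends the bound $\dim\langle\phi\rangle\le n$ of \cite[Proposition 3.3]{Rib}.

\begin{teo}
\label{teo:dim}
A virtually solvable subgroup $G$ of $\diffh{n}$ satisfies
\[ \dim G\le\max\{n,\ h(G)+n-1\}. \]
The bound is attained for every $n\geq2$ and every finite value of $h(G)$.
\end{teo}

Finally, for a single action, the equivalence in Theorem \ref{teo:rib2} holds in all dimensions under an arithmetic condition.

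\begin{teo}
\label{teo:alg}
Let $n\ge2$ and let $G$ be a finitely generated subgroup of $\diffh{n}$ without free subgroups. Suppose that the linear parts of the elements of $G$ have algebraic eigenvalues. Then the following are equivalent: $G$ is finite dimensional; $G$ satisfies (UI); $G$ is finitely determined; $G$ is virtually solvable and $h(G)<\infty$.
\end{teo}

Let us compare these statements with earlier work.
\begin{itemize}
\item Finitely generated groups without (UI) appear in \cite{Bin}. The infinite dimensional group $\langle(x,(1+x)y),(x,y+x^2)\rangle$ of \cite[section 4.1]{Rib} is the model for our obstruction. The point of Theorem \ref{teo:main} is that there are no obstructions of another kind.
\item Kropholler \cite{Kro} proved that a finitely generated solvable group with no section $(\Z/p\Z)\wr\Z$, $p$ prime, is minimax, and that it is then a product of finitely many cyclic groups. Finite dimensionality of such groups therefore already follows from \cite[Theorem 3.1]{Rib}.
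\item The corresponding statement for $\Z\wr\Z$ is false for abstract groups. There are finitely generated torsion-free solvable groups of infinite rank with no such section \cite{LM}; see \cite{JK} for positive results under a Krull dimension hypothesis. Theorem \ref{teo:wr} shows that this cannot happen inside $\diffh{n}$.
\item For unipotent groups, the passage from finite determination to finite dimension in Theorem \ref{teo:alg} is in \cite[section 4]{Rib}.
\end{itemize}

Two questions are not answered here. We do not know whether solvability can be omitted in Theorem \ref{teo:wr}. Nor do we know whether the last assertion of Corollary \ref{cor:main} holds for finitely generated groups that contain free subgroups.

The main step is Proposition \ref{pro:key}. In its harder case we find, in the Malcev Lie algebra of $\Delta'$, an abelian section that is a finitely generated module over a ring $\C[[z]]$. The adjoint action on a translate of this module then produces the action on the plane.

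\section{Pro-algebraic groups}
We follow the setting of \cite{Rib}. Let $D_k$ be the linear algebraic group of $k$-jets of elements of $\diffh{n}$, and let $\pi_k:\diffh{n}\to D_k$ be the projection. The kernel of $D_k\to D_1=\mathrm{GL}(n,\C)$ is unipotent.

\begin{defi}
\label{def:dim}
Given $G\subset\diffh{n}$, let $G_k$ be the Zariski-closure of $\pi_k(G)$. We set $\overline G=\varprojlim G_k$ and $\dim G=\sup_k\dim G_k$. We call $G$ \emph{unipotent} if $\pi_1(G)$, and hence every $\pi_k(G)$, consists of unipotent elements.
\end{defi}

\begin{defi}
\label{def:h}
The \emph{Hirsch length} $h(G)\in\Z_{\ge0}\cup\{\infty\}$ of a virtually solvable group is $\sum_i\dim_\Q (H^{(i)}/H^{(i+1)})\otimes\Q$, where $(H^{(i)})$ is the derived series of a solvable subgroup $H$ of finite index.
\end{defi}

It does not depend on $H$, it is additive in extensions, and it vanishes only for periodic groups.

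We use the following facts on complex linear algebraic groups \cite{Borel}. Unipotent groups are connected, nilpotent and torsion-free. A connected solvable group is triangularizable (Lie--Kolchin). It is the semidirect product $T\ltimes U$ of a maximal torus and its unipotent radical, and its derived group lies in $U$. Taking derived groups commutes with Zariski-closure. We also use the Tits alternative \cite{Tits}: a subgroup of $\mathrm{GL}(m,\C)$ without free subgroups is virtually solvable.

\begin{lem}
\label{lem:conn}
Let $G\subset\diffh{n}$ be virtually solvable. Let $G^0$ consist of the elements whose linear part lies in the identity component of $G_1$. Then $G^0$ has finite index in $G$, each $(G^0)_k$ is connected and solvable, $\dim G^0=\dim G$, and $(G^0)'$ is unipotent.
\end{lem}
\begin{proof}
The surjection $G_k\to G_1$ has unipotent, hence connected, kernel. So the identity component of $G_k$ is the preimage of that of $G_1$, and it equals $(G^0)_k$. It lies in the closure of the image of any finite index subgroup of $G$, so it is solvable. Its derived group is therefore unipotent.
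\end{proof}

\begin{lem}
\label{lem:unip}
Let $N\subset\diffh{n}$ be unipotent. If the nilpotent groups $\pi_k(N)$ have bounded Hirsch length, then $N\cong\pi_k(N)$ for large $k$.
\end{lem}
\begin{proof}
For large $k$ the kernel of $\pi_{k+1}(N)\to\pi_k(N)$ has Hirsch length $0$. It is torsion-free, hence trivial.
\end{proof}

\section{Groups of finite Hirsch length}
\subsection{The dimension bound}
\begin{proof}[Proof of Theorem \ref{teo:dim}]
We may assume $h(G)<\infty$ and $G=G^0$. Fix $k$, and put $H=\pi_k(G)$ and $L=G_k=T\ltimes U$. The torus $T$ embeds in $\mathrm{GL}(n,\C)$, so $\dim T\le n$.

For $i\ge1$ the quotient $L^{(i)}/L^{(i+1)}$ is a complex vector space in which $H^{(i)}/H^{(i+1)}$ has dense image. That image spans it, and so $\dim L'\le h(H')$. Likewise $L/L'=T\times U/L'$, and the projection of $H/H'$ spans $U/L'$. Hence $\dim U\le h(H)\le h(G)$. This gives the required bound for $\dim L$ unless $\dim T=n$ and $U\neq\{Id\}$, which we now assume.

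In suitable coordinates, the linear parts of $T$ form the diagonal group. The weights of $T$ on $\mathrm{Lie}(D_k)/\mathrm{Lie}(T)$ are those of the monomial vector fields $z^a\partial/\partial z_j$ with $z^a\ne z_j$, and none is trivial. So $T$ has no trivial weight on $\mathrm{Lie}(U)$. Since $T$ acts trivially on $U/L'$, we get $U=L'$ and $\dim U\le h(H')$.

It remains to see that $h(H/H')\geq1$. Otherwise $H$ acts on the finite dimensional space $(H'/H'')\otimes\Q$ through a periodic group. Periodic subgroups of $\mathrm{GL}(m,\Q)$ are finite. Hence a finite index subgroup of $H$ acts trivially on this space, and therefore on $L'/L''=U/U'\ne0$. That subgroup is dense in $L$, so $T$ acts trivially on $U/U'$, a contradiction. Thus $\dim L\le n+h(G)-1$.

For sharpness let $n\ge2$. The diagonal maps of finite order form a group with $h=0$ and dimension $n$. Given $r\ge1$ and distinct primes $p_1,\ldots,p_n$, consider the group generated by $\mathrm{diag}(p_1,\ldots,p_n)$ and the maps
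\[ (z_1,\ldots,z_{n-1},z_n+z_1^j),\qquad 1\le j\le r-1. \]
It is $\left(\bigoplus_j\Z[q_j,q_j^{-1}]\right)\rtimes\Z$ with $q_j=p_np_1^{-j}$, so its Hirsch length is $r$. Its closure is $\C^{r-1}\rtimes(\C^*)^n$.
\end{proof}

\subsection{Algebraic eigenvalues}
\begin{lem}
\label{lem:tri}
A finitely generated group $H$ of upper triangular complex matrices with algebraic diagonal entries has finite Hirsch length.
\end{lem}
\begin{proof}
Let $A$ be the finitely generated $\Q$-algebra spanned by $H$, and let $J$ be its nilpotent ideal of strictly triangular elements. Then $A/J$ is a finitely generated subalgebra of some $\overline{\Q}^m$, so it is finite dimensional.

Choose a basis $1=b_1,\ldots,b_s$ of a complement of $J$. Let $J_0$ be the ideal generated by the $J$-components of the products $b_ib_j$ and of finitely many generators of $A$. The $b_i$ span $A/J_0$, so $J_0=J$. Hence $J/J^2$ is a finitely generated $A/J$-bimodule, and every $J^i/J^{i+1}$ is finite dimensional over $\Q$.

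The subgroups $H\cap(1+J^i)$ have successive quotients that embed in these spaces. Since $H/(H\cap(1+J))$ is finitely generated and abelian, $h(H)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:alg}]
The last property implies the first by Theorem \ref{teo:dim}. The first implies the second, and the second the third, by Theorems \ref{teo:rib} and \ref{teo:rib2}.

Suppose that $\pi_k$ is injective on $G$. Then $G$ is linear, hence virtually solvable by the Tits alternative. The finitely generated group $G^0$ acts faithfully on the space of $k$-jets of functions, and this action is triangularizable by Lemma \ref{lem:conn}. Its eigenvalues are monomials in those of the linear parts, so they are algebraic. Lemma \ref{lem:tri} gives $h(G)<\infty$.
\end{proof}

\section{Construction of infinite dimensional actions}
\begin{defi}
A \emph{wreath pair} is a pair of elements
\[ \sigma=(x,\ a(x)y+c(x)),\qquad\tau=(x,\ y+b(x)) \]
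of $\B$ such that $a$ is not constant, $a(0)$ is algebraic and $b\ne0$.
\end{defi}

\begin{lem}
\label{lem:pair}
A wreath pair generates a group that is isomorphic to $\Z\wr\Z$ and does not satisfy (UI).
\end{lem}
\begin{proof}
We have $\sigma^j\tau\sigma^{-j}=(x,y+a^jb)$. So the normal closure of $\tau$ consists of the maps $\tau_q=(x,y+q(a)b)$ with $q\in\Z[t,t^{-1}]$. The first claim follows since $a$ is transcendental over $\C$.

Let $q\in\Z[t]$ be non-zero with $q(a(0))=0$, and let $I=J=(y)$. Then
\[ (\tau_{q^j}^*I,J)=j\,\mathrm{ord}\,q(a)+\mathrm{ord}\,b \]
is finite and tends to infinity with $j$.
\end{proof}

The rest of the section proves the following result.

\begin{pro}
\label{pro:key}
Let $\Delta$ be a finitely generated virtually solvable group, and let $N=\Delta'$. Suppose that the nilpotent quotients of $N$ have unbounded Hirsch length. Then some finite index subgroup of $\Delta$ has a homomorphism to $\B$ whose image contains a wreath pair.
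\end{pro}

We distinguish two cases, according to whether $M=(N/N')\otimes\Q$ is finite dimensional or not.

\subsection{The metabelian case}
Here we adapt the classical construction of affine representations from the Alexander module.

\begin{proof}[Proof of Proposition \ref{pro:key} when $\dim_\Q M=\infty$]
The group $N$ is normally generated by finitely many commutators. So $M$ is a finitely generated module over $R=\Q[\Delta/N]$. As $\dim_\Q M=\infty$, the ring $R/\mathrm{Ann}(M)$ has positive Krull dimension. Choose a prime $\mathfrak p\supset\mathrm{Ann}(M)$ with $\dim R/\mathfrak p=1$. By Nakayama's lemma there is a non-zero $R$-linear map from $M$ to the fraction field of $R/\mathfrak p$.

A local parametrization at a smooth $\overline{\Q}$-point of the curve defined by $\mathfrak p$ gives a homomorphism $R/\mathfrak p\to\overline{\Q}[[x]]$ whose image contains non-constant series. It is injective, because the quotients of $R/\mathfrak p$ by non-zero primes are number fields. We obtain a character $g\mapsto a_g\in\overline{\Q}[[x]]^*$ of $\Delta$ that is trivial on $N$, an element $t\in\Delta$ with $a_t$ non-constant, and a non-zero homomorphism $f:N\to\C((x))$ with $f(gug^{-1})=a_gf(u)$.

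Put $c_g=f([t,g])$, where $[t,g]=tgt^{-1}g^{-1}$. The identity $[t,gg']=[t,g]\,g[t,g']g^{-1}$ gives $c_{gg'}=c_g+a_gc_{g'}$. Multiplying $f$ by a power of $x$, we can arrange $c_g\in x\C[[x]]$ for the generators of $\Delta$, and hence for all $g$. Then $\phi_g=(x,a_gy+c_g)$ defines a homomorphism $\Delta\to\B$.

For $u\in N$ we have $a_u=1$ and $c_u=(a_t-1)f(u)$. So $\phi_t,\phi_u$ is a wreath pair whenever $f(u)\ne0$.
\end{proof}

\subsection{Solvable groups of semilinear maps}
Let $E$ be a free $\C[[z]]$-module of finite rank $d\ge1$. Let $\mathcal S$ be the group of $\C$-linear automorphisms $g$ of $E$ for which there is $\alpha(g)\in\C^*$ with
\[ g(p(z)v)=p(\alpha(g)z)\,gv\qquad(p\in\C[[z]],\ v\in E). \]
We call $g$ unipotent if it is so on every $E/z^kE$. In that case $\alpha(g)=1$. The next lemma is a version of the Lie--Kolchin theorem for $\mathcal S$.

\begin{lem}
\label{lem:rank1}
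Let $\Lambda$ be a solvable subgroup of $\mathcal S$. There exist a finite index subgroup $\Lambda_0$, a character $\beta:\Lambda_0\to\C^*$, an integer $m\ge1$ and a non-zero $\C[[z]]$-linear map $f:E\to x\C[[x]]$, where $z$ acts as $x^m$, such that
\begin{equation}
\label{equ:eq}
f(gv)(x)=a_g(x)\,f(v)(\beta(g)x)\qquad(g\in\Lambda_0,\ v\in E)
\end{equation}
with $a_g\in\C[[x]]^*$. Every unipotent $g\in\Lambda$ lies in $\Lambda_0$ and satisfies $\beta(g)=1$ and $a_g(0)=1$.
\end{lem}
\begin{proof}
The group $\mathcal S$ is the projective limit of the algebraic groups $\mathcal S_k=\C^*\ltimes\mathrm{GL}(d,\C[z]/(z^k))$, and the transition maps have unipotent kernels. Let $H_k$ be the identity component of the closure of the image of $\Lambda$ in $\mathcal S_k$. The group $H=\varprojlim H_k$ is solvable. As in Lemma \ref{lem:conn}, $\Lambda_0=\Lambda\cap H$ has finite index in $\Lambda$.

A maximal torus of $H_k$ lifts isomorphically to a maximal torus of $H_{k+1}$. Hence $H=T\ltimes U$, where $T$ is a torus and $U$ is the limit of the unipotent radicals. The group $U$ contains the unipotent elements of $\Lambda$. Moreover $U=\exp\mathfrak u$, where $\mathfrak u$ is a Lie algebra of $\C[[z]]$-linear maps that are nilpotent modulo $z$. We regard characters of $T$ as characters of $H$ that are trivial on $U$.

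We shall find $m\geq1$ and a character $\beta$ of $T$ with $\beta^m=\alpha$ on $H$. Then $H$ acts on $V=E\otimes_{\C[[z]]}\C((x))$, $x^m=z$, by $g(v\otimes p(x))=gv\otimes p(\beta(g)x)$. We shall also find an $H$-invariant hyperplane of the $\C((x))$-vector space $V$.

\emph{Suppose that $\alpha$ is trivial on $T$.} Take $\beta=1$. The group $H$ is generated by divisible subgroups, so it has no proper subgroup of finite index. Its Zariski-closure in $\mathrm{GL}(d,F)$, where $F$ is the algebraic closure of $\C((z))$, is thus connected and solvable. By Lie--Kolchin it preserves a hyperplane. By Puiseux's theorem this hyperplane is defined over $\C((z^{1/m}))$ for some $m$.

\emph{Suppose that $\alpha$ is not trivial on $T$.} Write $\alpha=\beta^m$ with $\beta$ primitive in the character lattice. Then $T=S\times T_0$, where $T_0=\ker\beta$ is a torus and $\beta:S\to\C^*$ is an isomorphism.

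By lifting eigenvectors successively through the quotients $E/z^kE$, we get a basis $e_1,\ldots,e_d$ of $E$ made of $T$-eigenvectors. Say that $S$ acts on $e_i$ by $\beta^{k_i}$. We identify $V$ with $\C((x))^d$ by the basis $x^{-k_i}e_i$. Then $s\in S$ acts by $v(x)\mapsto v(\beta(s)x)$, and $T_0$ acts by constant diagonal matrices.

Let $\mathfrak h$ be the $x$-adic closure of $\mathrm{Lie}(T_0)+\mathfrak u$ in $\mathfrak{gl}(d,\C((x)))$. It is a solvable complex Lie algebra. It is normalized by $S$, that is, invariant under $A(x)\mapsto A(\lambda x)$ for all $\lambda\in\C^*$. If $A=\sum A_jx^j\in\mathfrak h$, then by Vandermonde's determinant each $A_jx^j$ is an $x$-adic limit of linear combinations of the $A(\lambda x)$. Hence $A_jx^j\in\mathfrak h$.

Evaluating the Laurent polynomials in $\mathfrak h$ at $x=1$, we obtain a solvable subalgebra of $\mathfrak{gl}(d,\C)$ that contains all the coefficients $A_j$ of all elements of $\mathfrak h$. By Lie's theorem it preserves a hyperplane of $\C^d$. The $\C((x))$-span of this hyperplane is invariant under $S$ and $\mathfrak h$. It is then invariant under $T_0$, and under $U$ because the exponential series converge $x$-adically. So it is $H$-invariant.

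In both cases let $f:V\to\C((x))$ be a linear form defining the hyperplane. Invariance gives (\ref{equ:eq}) for all $g\in H$, with $a_g\in\C((x))^*$. The $\C[[z]]$-module $f(E)$ is non-zero and finitely generated. After multiplying $f$ by a power of $x$, it lies in $x\C[[x]]$. Since $gE=E$, comparing least orders of vanishing in (\ref{equ:eq}) shows that $a_g$ is a unit. If $g\in U$, then $\beta(g)=1$ and $(a_g-1)^jf(v)=f((g-1)^jv)$ tends to $0$. Hence $a_g(0)=1$.
\end{proof}

\subsection{The remaining case}
We use the Malcev completion (cf. \cite[Chapter 2]{LR}), with scalars extended to $\C$. It embeds a torsion-free nilpotent group of finite Hirsch length $r$, functorially, as a Zariski-dense subgroup of a complex unipotent group of dimension $r$.

We also use the standard properties of projective limits of finite dimensional vector spaces. Closed subspaces, and quotients by them, are again such limits. Continuous linear maps have closed images. Closed subspaces of finite codimension are open.

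\begin{proof}[Proof of Proposition \ref{pro:key} when $\dim_\Q M<\infty$]
\emph{Step 1: the Lie algebra.}
Let $N_k$ be the largest torsion-free quotient of $N$ that is nilpotent of class at most $k$. Each lower central factor of $N$ is a quotient of a tensor power of $N/N'$, so $h(N_k)<\infty$. Let $\fn_k$ be the Lie algebra of the complex Malcev completion of $N_k$, and put $\fn=\varprojlim\fn_k$.

By hypothesis $\fn$ is infinite dimensional. It is solvable, because a finite index solvable subgroup of $N$ is dense in each $\exp\fn_k$. Its quotient by the closure of $[\fn,\fn]$ has dimension at most $\dim_\Q M$. Conjugation gives an action of $\Delta$ on $\fn$ by continuous automorphisms, in which $u\in N$ acts as $\exp(\ad\log u)$.

Consider the pairs $\mathfrak k\subset\fa$ of closed $\Delta$-invariant ideals of $\fn$ such that
\[ \dim\fn/\fa<\infty,\qquad\dim\fn/\mathfrak k=\infty,\qquad[\fa,\fa]\subset\mathfrak k. \]
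The first infinite dimensional factor of the closed derived series provides such a pair. Choose one with $\dim\fn/\fa$ minimal, and replace $\fn$ by $\fn/\mathfrak k$. Now $\fa$ is an infinite dimensional abelian ideal. We have $\fa\ne\fn$, since the abelian quotients of $\fn$ by closed ideals are finite dimensional.

Let $\Lambda\subset\mathrm{Aut}(\fn)$ be generated by the image of $\Delta$ and by $P=\exp(\ad\fn)$. The subgroup $P$ is solvable and normal, and it contains the image of $N$. So $\Lambda/P$ is abelian and $\Lambda$ is solvable. Closed $\Delta$-invariant ideals are $\Lambda$-invariant.

\emph{Step 2: the module.}
The non-zero nilpotent Lie algebra $\fn/\fa$ has non-zero center. The group $\Lambda$ acts on this center through $\Lambda/P$, and hence has an eigenvector. So there are $Z\in\fn\setminus\fa$ and a character $\alpha$ of $\Lambda$, trivial on $P$, with
\[ [Z,\fn]\subset\fa,\qquad gZ\in\alpha(g)Z+\fa\quad(g\in\Lambda). \]
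Let $z$ be the restriction of $\ad Z$ to $\fa$. As $\fa$ is abelian, $z$ commutes with $\ad\fn$ on $\fa$, and $gzg^{-1}=\alpha(g)z$. Therefore each $z^j\fa$ is a closed $\Lambda$-invariant ideal.

The closed $\Lambda$-invariant ideal $\fa+\C Z$ is abelian modulo $z\fa$, and its codimension is smaller than that of $\fa$. By minimality, $\fn/z\fa$ is finite dimensional.

The operator $z$ is topologically nilpotent, so $\fa$ is a $\C[[z]]$-module. By successive approximation, a lift of a basis of $\fa/z\fa$ generates it. The ideals $z^j\fa$ are then open, and they define the topology. Since $\dim_\C\fa=\infty$, the quotient $E$ of $\fa$ by its torsion submodule is free of finite positive rank. The group $\Lambda$ acts on $E$ by elements of $\mathcal S$, and $P$ acts by unipotent ones.

Apply Lemma \ref{lem:rank1} and pull the result back. We get a finite index subgroup $\Lambda_0\supset P$ of $\Lambda$ and a non-zero $\C[[z]]$-linear map $f:\fa\to x\C[[x]]$ satisfying (\ref{equ:eq}). For $g\in P$ we have $\beta(g)=1$ and $a_g(0)=1$.

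\emph{Step 3: the action on the plane.}
The maps $\alpha(g)^{-1}g$ define an action of $\Lambda$ on the affine space $Z+\fa$. For $g\in\Lambda_0$ and $w\in x\C[[x]]$ put
\[ c_g=f(\alpha(g)^{-1}gZ-Z),\qquad g\cdot w=\alpha(g)^{-1}a_g(x)\,w(\beta(g)x)+c_g(x). \]
By (\ref{equ:eq}) and $f\neq0$, the linear parts of these affine maps form a representation of $\Lambda_0$. The map $g\mapsto c_g$ is a cocycle for it, being the image under $f$ of the cocycle $\alpha(g)^{-1}gZ-Z$. So we have an action of $\Lambda_0$ on $x\C[[x]]$, and the map $Z+v\mapsto f(v)$ is equivariant.

Define $\phi_g\in\B$ by
\[ \phi_g(x,y)=\left(\tilde x,\ \alpha(g)^{-1}a_g(\tilde x)\,y+c_g(\tilde x)\right),\qquad\tilde x=x/\beta(g). \]
It sends the graph $y=w(x)$ to the graph of $g\cdot w$. An element of $\B$ is determined by its action on these graphs, so $\phi$ is a homomorphism. We thus get a homomorphism to $\B$ from the preimage of $\Lambda_0$ in $\Delta$. This preimage has finite index and contains $N$.

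\emph{Step 4: the wreath pair.}
Take $v\in\fa$ with $f(v)\neq0$. The elements $\exp(\ad Z)$ and $\exp(\ad v)$ of $P$ act respectively by
\[ w\mapsto e^{x^m}w\qquad\text{and}\qquad w\mapsto w-x^mf(v). \]
Their commutator is a non-zero translation. So $P$ acts non-commutatively on $f(\fa)\cong(Z+\fa)/K$, where $K=\ker f$.

Since $K$ is closed, it is the intersection of the subspaces $K+z^j\fa$. Hence $P$ acts non-commutatively on $(Z+\fa)/(K+z^j\fa)$ for some $j$. This is an algebraic action of the finite dimensional group $\exp(\fn/z^j\fa)$, in which the image of $N$ is Zariski-dense. So $N$ acts non-commutatively too, and its image in $\B$ is not abelian.

This image consists of maps $(x,a(x)y+c(x))$ with $a(0)=1$. Being non-abelian, it contains an element with $a\ne1$. It also contains a non-trivial commutator, which has the form $(x,y+b(x))$. These two elements form a wreath pair.
\end{proof}

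\begin{cor}
\label{cor:key}
Let $G$ be a finitely generated virtually solvable subgroup of $\diffh{n}$ with $h(G)=\infty$. Then some finite index subgroup of $G$ has a homomorphism to $\B$ whose image contains a wreath pair.
\end{cor}
\begin{proof}
The group $\Delta=G^0$ is finitely generated, so $h(\Delta')=\infty$. Since $\Delta'$ is unipotent, Lemma \ref{lem:unip} shows that its nilpotent quotients $\pi_k(\Delta')$ have unbounded Hirsch length. Apply Proposition \ref{pro:key}.
\end{proof}

\section{Local intersection theory}
\subsection{Proofs of the main results}
\begin{rem}
\label{rem:prod}
Let $\phi\times\psi$ be a product of formal diffeomorphisms in variables $(\xi,\eta)$, and let $I,J$ be ideals of $\C[[\xi]]$. The ideals $\tilde I=(I)+(\eta)$ and $\tilde J=(J)$ of $\C[[\xi,\eta]]$ satisfy $((\phi\times\psi)^*\tilde I,\tilde J)=(\phi^*I,J)$. So if a group of product maps satisfies (UI), then so does its projection to each factor.
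\end{rem}

\begin{proof}[Proof of Theorem \ref{teo:wr}]
By \cite[Lemma 3.4]{Rib}, a group generated by finitely many cyclic and one-parameter subgroups has a finitely generated subgroup with the same Zariski-closure. So we may assume that $G$ is finitely generated. If $h(G)=\infty$, then $\Z\wr\Z$ is a section of $G$ by Corollary \ref{cor:key} and Lemma \ref{lem:pair}. Hence $h(G)<\infty$, and Theorems \ref{teo:dim} and \ref{teo:rib} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are Theorems \ref{teo:dim} and \ref{teo:rib}.

Let us show $(3)\Rightarrow(4)$. Let $\phi:\Delta\to\B$ be a homomorphism, and let $\gamma_1=1,\ldots,\gamma_r$ represent $\Gamma/\Delta$. Consider the induced action $\rho$ of $\Gamma$ on $(\C^2)^r$: if $\gamma\gamma_i=\gamma_j\delta$ with $\delta\in\Delta$, then $\rho(\gamma)$ maps the $i$-th factor to the $j$-th one by $\phi(\delta)$. The normal core of $\Delta$ is mapped into $\B^r$. So $\rho(\Gamma)$ is virtually solvable, and it satisfies (UI) by (3). For $\delta\in\Delta$ the map $\rho(\delta)$ is a product with first factor $\phi(\delta)$. Hence $\phi(\Delta)$ satisfies (UI) by Remark \ref{rem:prod}.

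Let us show $(4)\Rightarrow(1)$. If a virtually solvable formal image has infinite Hirsch length, apply Corollary \ref{cor:key} to it and pull the homomorphism back to a finite index subgroup of $\Gamma$. By Lemma \ref{lem:pair} this contradicts (4).

Let us show $(4)\Rightarrow(5)$. If (5) fails for $\Delta$, then the solvable group $\Delta/\Delta^{(3)}$ satisfies the hypothesis of Proposition \ref{pro:key}. Again this contradicts (4).

Let us show $(5)\Rightarrow(4)$. Let $\phi:\Delta\to\B$ be a homomorphism. The group $\phi(\Delta')$ lies in the subgroup of $\B$ given by $\lambda=1$ and $a(0)=1$, which is unipotent and metabelian. So its groups of $k$-jets are metabelian nilpotent quotients of $\Delta'$. By (5) and Lemma \ref{lem:unip}, $h(\phi(\Delta'))<\infty$. Since $\Delta/\Delta'$ is finitely generated, $h(\phi(\Delta))<\infty$. Theorems \ref{teo:dim} and \ref{teo:rib} give (UI).
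\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Property (a) passes to sections, so it implies (b) by Theorems \ref{teo:dim} and \ref{teo:rib}. A free group of rank $2$ maps onto the group generated by a wreath pair. Hence (b) excludes free subgroups and implies (c).

Assume (c). The copy $G\times\{Id\}$ of $G$ in $\diffh{n+1}$ is finitely determined by Theorem \ref{teo:rib2}. So $G$ is linear, and it is virtually solvable by the Tits alternative. If $h(G)=\infty$, Theorem \ref{teo:main} provides a homomorphism $\rho$ on $G$ whose image does not satisfy (UI). Then $\{\rho(g)\times g:g\in G\}$ is a copy of $G$ without (UI), by Remark \ref{rem:prod}. This contradiction proves (a).

Finally, suppose that $\Gamma$ has no free subgroups and that all its formal images satisfy (UI). Every formal image then satisfies (c), hence (a), and so is finite dimensional. The converse is Theorem \ref{teo:rib}.
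\end{proof}

\subsection{Examples}
\begin{rem}
Condition (5) cannot be replaced by the finiteness of $h(\Delta/\Delta'')$ for all finite index subgroups $\Delta$. So the second case of Proposition \ref{pro:key} is needed. Let
\[ G=\langle\delta,\sigma,\tau\rangle,\qquad\delta=(2x,y),\quad\sigma=(x,e^xy),\quad\tau=(x,y+x). \]
It contains the wreath pair $\sigma,\tau$. We have $G=A\rtimes(C\rtimes\langle\delta\rangle)$, where $C\cong\Z[1/2]$ consists of the maps $(x,e^{rx}y)$ with $r\in\Z[1/2]$, and $A$ is a group of translations with $A\otimes\Q\cong\Q[C]$.

If $\Delta$ has finite index, then $\Delta'$ contains a finite index subgroup $C_1$ of $C$. Hence $\Delta''\supset[C_1,[C_1,A\cap\Delta]]$. This group spans $\mathfrak i^2\Q[C]$, where $\mathfrak i$ is the augmentation ideal of $\Q[C_1]$. The span has codimension $2[C:C_1]$, and so $h(\Delta/\Delta'')<\infty$.
\end{rem}

\begin{rem}
The condition on eigenvalues cannot be removed from Theorem \ref{teo:alg}. Let $\mu$ be transcendental. The metabelian groups
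\[ \langle(x,(\mu+x)y),\ (x,y+x)\rangle\quad\text{and}\quad\langle(x,\mu y,(1+x)w),\ (x,y+x,w+x)\rangle \]
are determined by their linear parts. The first satisfies (UI) by Theorem \ref{teo:rib2}. It is infinite dimensional, since it contains the linearly independent translations by $(\mu+x)^jx$. The second contains the maps $(x,\,y+q(\mu)x,\,w+q(1+x)x)$ for $q\in\Z[t]$. With $q=(t-1)^j$, $I=(y,w)$ and $J=(w)$, the multiplicity is $j+1$. So (UI) fails for a finitely generated, finitely determined group in dimension $3$.
\end{rem}

\begin{rem}
Free subgroups must also be excluded in Theorem \ref{teo:alg}. Let $A_1,A_2$ generate a free subgroup of $\mathrm{SL}(2,\Z)$. The subgroup of $\diffh{4}$ generated by $A_1\times(x,(1+x)y)$ and $A_2\times(x,y+x)$ has algebraic eigenvalues and is determined by its linear parts. It does not satisfy (UI), by Lemma \ref{lem:pair} and Remark \ref{rem:prod}.
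\end{rem}

\end{document}
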